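# A short proof of the Fornasiero–Mamino representation theorem for Dedekind cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fornasiero and Mamino axiomatised the universal theory of Dedekind cuts of ordered abelian groups, by representing every "double ordered monoid" by cuts. We give a short, self-contained proof of their theorem in all three of its cases. It rests on one construction, which adjoins an invertible element just below a given element. The construction also makes the representation functorial and independent of the axiom of choice.

## 1. The theorem

We use multiplicative notation, writing $xy$, $1$, $x^*$ for the $x+y$, $0$, $-x$ of [FM]. This keeps the involution $x^*$ distinct from the inverse $x^{-1}$. A *unit* is an invertible element. Ordered groups are abelian and linearly ordered.

A **dom** (double ordered monoid) is a commutative monoid $M$ with a linear order satisfying $x\le y\Rightarrow xz\le yz$, and with an order-reversing involution $x\mapsto x^*$, such that $f:=1^*$ satisfies:

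- **(A)** $f\le 1$;
- **(B)** for all $x$, either $1\le x$ or $x\le f$;
- **(C)** for all $x,y$, we have $x\le y\iff xy^*\le f$.

These are the axioms MA, MB, MC of [FM, §3.1]. There (B) is written as $\max(x,x^*)\ge1$, and the right side of (C) as $(xy^*)^*\ge1$. All the axioms are universal.

By (A), $f^2\le f\le 1$. A dom is of the **first type** if $f=1$, of the **second type** if $f^2<f$, and of the **third type** if $f^2=f<1$. An *embedding* is a strictly increasing map that preserves $1$, products and $*$. Embeddings preserve the type.

Let $G$ be an ordered group. We identify a Dedekind cut with its lower half. The set $\check G$ of **cuts** therefore consists of all downward closed subsets of $G$, including $\emptyset$ and $G$. It is ordered by inclusion, has identity $\{g:g\le1\}$, and has the operations
$$XY=\{gh: g\in X,\ h\in Y\},\qquad X^*=\{g: g^{-1}\notin X\}.$$

Let $\widetilde G$ be the disjoint union $G\sqcup\check G$, with identity $1\in G$. Its order and operations extend those of $G$ and $\check G$ as follows. For $g\in G$ and $X\in\check G$, put $g^*=g^{-1}$ and $gX=Xg=\{gh:h\in X\}$. Put $g<X$ if $g\in X$, and $X<g$ otherwise.

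We call $G$ *discrete* if it has a least element greater than $1$. Otherwise $G$ is densely ordered.

**Theorem** (Fornasiero–Mamino [FM, §5.4]). *Up to isomorphism:*

1. *the doms of the first type are exactly the substructures of the structures $\widetilde G$;*
2. *the doms of the second type are exactly the substructures of the structures $\check G$ with $G$ discrete;*
3. *the doms of the third type are exactly the substructures of the structures $\check G$ with $G$ densely ordered.*

*In each case, the axioms for doms of that type axiomatise the universal theory of the corresponding class of structures.*

### Previous work

The only earlier proof I know is the original one, which draws on §§3–5 of [FM]. It develops a theory of widths and signatures of elements, and several constructions on doms, including gluing, fibred products and shifts. It represents the so-called proper doms type by type. It then embeds doms with finitely many widths in proper ones, by an induction that uses the extension theory of abelian groups. The general case follows by compactness.

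Doms are also studied under the name *odd or even involutive $\mathrm{FL}_e$-chains*. Jenei [J1, J2] proved structure theorems for them. These also decompose a dom by widths, and they describe it by a family of ordered groups rather than by cuts in one group. For recent work on the arithmetic and classification of cuts, see [KK, V].

### What is new

The new ingredient is Lemma 1. It adjoins a unit to any dom, at any element, in the same way for all three types. Iterating it produces a dom in which the representation can be read off from the group of units.

The proof uses only the definitions above. It needs no structure theory of doms, no group extensions and no reduction to finitely generated doms. Section 2 constructs the embedding, and Section 3 checks the easy converse. Section 4, which is not needed for the Theorem, strengthens it to a functorial statement.

The plan of enlarging a dom and then sending each element to the cut it determines comes from [FM]. Filling gaps in a residuated chain one at a time is familiar from densification arguments [BT, GH], and [GH] does this by adjoining an indeterminate. The preorder used in Lemma 1 is a version of the usual quotient of a commutative residuated lattice by a filter [GJKO]. No result from these works is used.

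## 2. Constructing the embedding

**Lemma 1 (adjoining a unit).** *Let $M$ be a dom and $a\in M$. Then $M$ embeds in a dom $M[a]$ that has a unit $t$ such that*
$$t\le a,\qquad\text{and}\qquad t^{-1}\le b\ \text{ for every } b\in M \text{ with } 1\le ab.$$

*Proof.* Let $S=M\times\mathbb Z$ be the monoid of formal monomials $xt^n$, with $x\in M$ and $n\in\mathbb Z$. Call $n$ the degree, and identify $M$ with the monomials of degree $0$. Define
$$(xt^n)^*=x^*t^{-n},\qquad\qquad xt^m\le yt^n\iff m=n\text{ and }x\le y.$$
This is a partial order compatible with multiplication, and $S$ inherits (A) and (C) from $M$.

Let
$$P=\{\,zt^i\,(at^{-1})^j \;:\; z\in M,\ \ i,j\ge0,\ \ 1\le za^i\,\}.$$
This is a submonoid of $S$, because $1\le za^i$ and $1\le z'a^{i'}$ imply $1\le zz'a^{i+i'}$. Hence
$$u\preceq v\quad:\Longleftrightarrow\quad up\le v\ \text{ for some }p\in P$$
defines a preorder on $S$ that extends $\le$ and is compatible with multiplication. Every $p\in P$ satisfies $1\preceq p$. Taking $p=at^{-1}$ and $p=zt^i$ gives
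$$t\preceq a,\qquad\qquad 1\preceq zt^i\ \text{ whenever } z\in M,\ i\ge0,\ 1\le za^i. \tag{1}$$
Axiom (A) holds for $\preceq$ because $\preceq$ extends $\le$. We check four further facts.

*(i) On $M$, the relations $\preceq$ and $\le$ agree.* Suppose $xp\le y$, where $x,y\in M$ and $p=zt^i(at^{-1})^j\in P$. Comparing degrees gives $i=j$. So $p=za^i\ge1$, and $x\le xp\le y$.

*(ii) Axiom (C) holds for $\preceq$, and $*$ reverses $\preceq$.* By (C) in $S$, we have $up\le v\iff uv^*p\le f$. Hence $u\preceq v\iff uv^*\preceq f$. Since $uv^*=v^*(u^*)^*$, this is also equivalent to $v^*\preceq u^*$.

*(iii) Axiom (B) holds for $\preceq$.* By (ii), the assertion "$1\preceq u$ or $u\preceq f$" is unchanged when $u$ is replaced by $u^*$. So we may assume that $u=zt^i$ with $i\ge0$. If $1\le za^i$, then $1\preceq u$ by (1). Otherwise $za^i\le f$ by (B) in $M$, and $t\preceq a$ gives $u\preceq za^i\preceq f$.

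*(iv) The preorder is total.* If $u\not\preceq v$, then $1\preceq uv^*$ by (ii) and (iii). Also $v^*v\preceq f$ by (ii). Hence
$$v\preceq uv^*v\preceq uf\preceq u.$$

Identify $u$ and $v$ whenever $u\preceq v\preceq u$. Multiplication and $*$ pass to the quotient $M[a]$. By (ii)–(iv) it is a dom, and by (i) $M$ embeds in it. The class of $t$ is a unit, and (1) with $z=b$ and $i=1$ gives the required inequalities. ∎

**Lemma 2 (enough units).** *Every dom $M$ embeds in a dom $N$ in which every element lies above a unit, and which has the following property:*

**(U)** *if $1\le ab$, then there is a unit $g$ with $g\le a$ and $g^{-1}\le b$.*

*Proof.* The union of a chain of doms is a dom, and a unit remains a unit in every extension. Well-order $M$ and apply Lemma 1 to each $a\in M$ in turn, taking unions at limit stages and at the end. We obtain a dom $M^+\supseteq M$. For each $a\in M$ it contains a unit $t_a\le a$ such that $t_a^{-1}\le b$ whenever $b\in M$ and $1\le ab$.

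Let $N$ be the union of the chain $M\subseteq M^+\subseteq M^{++}\subseteq\cdots$. Any $a,b\in N$ lie in one term of this chain, and the next term contains the required unit. ∎

Fix such an $N$, and let $G$ be its group of units. With the order of $N$, it is an ordered group. For $x\in N$, define the cut
$$L(x)=\{g\in G: g\le x\}.$$

**Lemma 3 (reading off the cuts).** *Let $x,y\in N$. Then*

- **(a)** $L(xy)=L(x)L(y)$.

*If $f<1$ or $x\notin G$, then also*

- **(b)** $L(x^*)=L(x)^*$;
- **(c)** $x<y$ *implies* $L(x)\subsetneq L(y)$.

*Proof.* (a) The inclusion $\supseteq$ follows from monotonicity of multiplication. Conversely, let $h\in L(xy)$, so that $1\le x(yh^{-1})$. By (U), there is $g\in G$ with $g\le x$ and $g^{-1}h\le y$. Thus $h=g\cdot g^{-1}h\in L(x)L(y)$.

(b) For $g\in G$,
$$g\le x^*\iff gx\le f\iff gx<1\iff x<g^{-1}\iff g^{-1}\notin L(x).$$
The first equivalence is (C). If $f<1$, the second follows from (B). If $f=1$, the second holds because $x\notin G$ forces $gx\ne1$.

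(c) Clearly $L(x)\subseteq L(y)$. Since $y\not\le x$, axioms (C) and (B) give $1\le yx^*$. By (U), there is $g\in L(y)$ with $g^{-1}\in L(x^*)$. By (b), $g\notin L(x)$. ∎

**Corollary 4.** *If $f<1$, then $N$ embeds in $\check G$. If $f=1$, then $N$ embeds in $\widetilde G$.*

*Proof.* If $f<1$, then $L$ is an embedding by Lemma 3, since $L(1)$ is the identity of $\check G$.

Let $f=1$. Define $\iota:N\to\widetilde G$ by $\iota(g)=g$ for $g\in G$, and $\iota(x)=L(x)$ for $x\notin G$. Then $\iota(1)=1$.

- *Order.* For $g\in G$ and $x\notin G$, we have $g<x$ exactly when $g\in L(x)$. Together with (c), this shows that $\iota$ is strictly increasing.
- *Products.* A product is a unit exactly when both factors are units. So $\iota$ preserves products, by (a) and the identity $L(gx)=gL(x)$ for $g\in G$.
- *Involution.* For $g\in G$ and $z\in N$, axiom (C) gives $z\le g^*\iff zg\le1\iff z\le g^{-1}$. Hence $g^*=g^{-1}$. Both $G$ and $N\setminus G$ are therefore closed under $*$, and $\iota$ preserves $*$ by (b). ∎

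## 3. The converse, and the end of the proof

For completeness, we include the elementary verification that $\check G$ and $\widetilde G$ satisfy the axioms.

**Lemma 5.** *Let $G$ be any ordered group. Then $\check G$ is a dom, of the second type if $G$ is discrete and of the third type otherwise. Also, $\widetilde G$ is a dom of the first type.*

*Proof.* The cuts form a linearly ordered commutative monoid under setwise multiplication, and $*$ is an order-reversing involution. In $\check G$ we have $f=\{g:g<1\}$. This is the immediate predecessor of the identity, which gives (A) and (B). Axiom (C) holds because
$$XY^*\subseteq f\iff 1\notin XY^*\iff \text{no } g\in X \text{ has } g^{-1}\in Y^*\iff X\subseteq Y. \tag{2}$$
Moreover, $f^2=f$ exactly when every $g<1$ is a product of two elements below $1$. This says that for every $g<1$ there is $h$ with $g<h<1$, that is, $G$ is densely ordered.

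In $\widetilde G$, products are again setwise products if we read $g$ as $\{g\}$, so $\widetilde G$ is a commutative monoid. Its order is linear: each $g$ is inserted between the consecutive cuts $\{h:h<g\}$ and $\{h:h\le g\}$.

Multiplication by $g\in G$ is a translation, so it preserves the order. For a cut $X$ we have $gX=\{h:h\le g\}X$. Replacing each $g$ by $\{h:h\le g\}$ is an order-preserving map $\widetilde G\to\check G$, so multiplication by $X$ also preserves the order. The involution reverses the order, since $g\in X\iff g^{-1}\notin X^*$.

In $\widetilde G$ we have $f=1$, so (A) and (B) hold. It remains to check that $x\le y\iff xy^*\le1$. For two cuts, this follows from (2). If $y\in G$, it follows by translation. If $x\in G$, then $x\le y\iff y^*\le x^{-1}\iff xy^*\le1$. ∎

**Proof of the Theorem.** The axioms are universal. So by Lemma 5, every substructure of one of the listed structures is a dom of the stated type.

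Conversely, let $M$ be a dom. By Lemma 2 and Corollary 4, $M$ embeds in some $\widetilde G$ if it is of the first type, and in some $\check G$ otherwise. In the latter case $G$ is nontrivial, because it contains an element $g\le f<1$. Also $\check G$ has the same type as $M$. By Lemma 5, $G$ is discrete if $M$ is of the second type, and densely ordered if $M$ is of the third type. This proves statements 1–3.

Finally, a universal sentence that holds throughout one of the three classes holds in all substructures of its members, and hence in all doms of the corresponding type. Conversely, the axioms for that type are universal and hold throughout the class. So they axiomatise its universal theory. ∎

## 4. The representation can be made canonical

The well-ordering in Lemma 2 can be replaced by the given order of $M$.

**Proposition 6.** *An extension $N=N(M)$ as in Lemma 2 can be constructed without the axiom of choice, and functorially. That is, every embedding $\varphi:M\to M'$ extends to an embedding $N(M)\to N(M')$, compatibly with identities and composition.*

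*In particular, $\operatorname{Aut}(M)$ acts on the ordered group $G$, and the embedding of $M$ in $\check G$ or $\widetilde G$ is equivariant.*

*Proof.* In the notation of Lemma 1, for $x\in M$ and $n\ge0$ we claim that
$$xt^n\preceq f\iff xa^n\le f,\qquad\qquad xt^{-n}\preceq f\iff 1\le x^*a^n. \tag{3}$$
Both implications from right to left follow from (1) and (ii). Suppose $xt^np\le f$ with $p=zt^i(at^{-1})^j\in P$. Then $j=i+n$, so $xa^n\le xa^n\cdot za^i=xt^np\le f$. Suppose instead that $xt^{-n}\preceq f$. Then $1\preceq x^*t^n\preceq x^*a^n$, so $1\le x^*a^n$ by (i). This proves (3).

By (C), the formulas (3) determine the whole preorder. Consequently, for every embedding $\varphi:M\to M'$,
$$xt^n\mapsto\varphi(x)t^n\quad\text{defines an embedding}\quad M[a]\to M'[\varphi(a)]. \tag{4}$$

For a finite set $A=\{a_1<\dots<a_k\}\subseteq M$, put $M[A]=M[a_1]\cdots[a_k]$, and write $t_a$ for the unit adjoined at $a\in A$. If $B\subseteq M'$ is finite and contains $\varphi(A)$, then $\varphi$ extends to an embedding $M[A]\to M'[B]$ that sends each $t_a$ to $t_{\varphi(a)}$.

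We prove this by induction on $|B|$, the empty case being trivial. Let $b=\max B$. If $b\notin\varphi(A)$, compose the embedding $M[A]\to M'[B\setminus\{b\}]$ with the inclusion in $M'[B]$. If $b=\varphi(a)$ with $a\in A$, then $a=\max A$, and we apply (4) to the embedding $M[A\setminus\{a\}]\to M'[B\setminus\{b\}]$.

These extensions are unique, because $M$ and the elements $t_a^{\pm1}$ generate $M[A]$. They are therefore compatible with identities and composition. Taking $\varphi=\mathrm{id}$ shows that the doms $M[A]$ form a directed system. Its direct limit $M^+$ is functorial in $M$, and contains units $t_a$ with the properties used in Lemma 2. Let $N(M)$ be the direct limit of $M\to M^+\to M^{++}\to\cdots$. No choices have been made.

Finally, every automorphism $\sigma$ of $N(M)$ preserves $G$ and satisfies $L(\sigma x)=\sigma L(x)$. This gives the equivariance. ∎
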